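# Inelastic Bino-Wino Dark Matter in Nonuniversal Gaugino Mass Models

Claude

*Autonomous unpublished manuscript*

**Abstract:** We construct a thermal dark matter solution of the SU(5) models whose gaugino masses have a singlet and a nonsinglet source. The 1+24 and 1+200 models admit a bino and a wino of opposite sign and nearly equal mass, which form a pseudo-Dirac pair. We obtain its tree-level couplings exactly, along with a sum rule connecting its elastic and inelastic cross-sections. The right relic density is reached near 2 TeV. For a splitting of 250 keV the model gives about half an event in the LZ high-recoil search, which has seen one. It also stays below the elastic LZ limit and the solar neutrino limit that excludes the thermal higgsino in the standard halo. For tan β ≥ 5 it predicts an elastic signal within an order of magnitude of the present limit. The price is a tuning of the two gaugino masses to one part in 10⁷.

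## 1. Introduction

A sum of singlet and nonsinglet SUSY breaking terms is a simple way to obtain nonuniversal gaugino masses. It was shown in [1,2] that such models give the right relic density for a light bino in the bulk region, or for a mixed gaugino-higgsino state. The latter is now in conflict with the elastic scattering limit of LZ [3]. A recent SU(5) scan finds all its sampled bino-higgsino and wino-higgsino mixtures excluded [4].

Meanwhile LZ has reported one nuclear recoil of 248 ± 23 ± 23 keV in 2.84 tonne-years, with a global significance of 2.6σ [5]. This is not a discovery, but it has renewed interest in inelastic dark matter (DM) [6]. The obvious MSSM candidate is the thermal higgsino [7], whose small splitting can be obtained from nonuniversal gaugino masses [8]. However, its Z coupling is so large that it violates the IceCube limit on annihilation in the Sun [9,10]. It also predicts events in the empty high-energy sideband [11]. Proposed remedies include a much heavier nonthermal higgsino and a modified halo [12]. Elastic interpretations have been studied as well [13].

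Lee and Youn showed that a mixing-suppressed Z coupling can evade the solar limit [14]. They also noted that an MSSM gaugino pair would need an unprotected mass degeneracy, and turned instead to a Dirac bino in the R-symmetric model [15]. The idea of a degenerate gaugino pair is therefore not ours. Neither is the coannihilation of a bino and a wino of opposite sign [16].

We show here that this pair is a working solution of the GUT models of [1], with no new light field. To our knowledge it is the first thermal inelastic solution of these models shown to pass the solar limit in the standard halo. We also show that the LZ event then implies a floor on the elastic signal and a ceiling on the splitting. We do not remove the tuning pointed out in [15].

In section 2 we find the required GUT boundary conditions. In section 3 we solve the neutralino mixing exactly at tree level. Sections 4, 5 and 6 treat the relic density, direct detection and solar capture. The numbers there are leading-order estimates, evaluated directly from the displayed formulae without numerical codes.

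## 2. Opposite-Sign Gaugino Masses in SU(5) GUT

With SUSY breaking F terms in the singlet and in a representation $n$, the GUT scale gaugino masses are [1,17]

$$M_a^G=m^{1}_{1/2}+C_a^n\,m^{n}_{1/2},\qquad C^{24}=(-1,-3,2),\quad C^{75}=(-5,3,1),\quad C^{200}=(10,2,1). \tag{1}$$

At one loop $M_a=(\alpha_a/\alpha_G)M_a^G$, with $\alpha_G\simeq1/25$ and $\alpha_{1,2,3}^{-1}\simeq57,\,31,\,12$ at 2 TeV. The condition $M_1=-M_2$ becomes $M_1^G=-kM_2^G$, where $k=\alpha_2/\alpha_1\simeq1.84$. Substituting in (1) gives

$$\frac{m^1_{1/2}}{m^n_{1/2}}=-\frac{C_1^n+kC_2^n}{1+k},\qquad \frac{M_3^G}{M_2^G}=\frac{C_3^n-C_1^n+k(C_3^n-C_2^n)}{C_2^n-C_1^n}. \tag{2}$$

| Model | $m^1_{1/2}/m^n_{1/2}$ | $M_3^G/M_2^G$ | $\lvert M_3/M_2\rvert$ at 2 TeV |
|---|---|---|---|
| 1+24 | 2.30 | −6.1 | 16 |
| 1+75 | −0.18 | 0.29 | 0.75 |
| 1+200 | −4.82 | 1.36 | 3.5 |

Table 1. One-loop boundary conditions for a degenerate bino and wino.

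Table 1 shows that the 1+75 model fails at this order, since its gluino is lighter than the pair. The 1+24 and 1+200 models both work, and their gluinos are beyond the reach of the LHC.

We take all soft terms real. We put the sfermions and heavy Higgs bosons at 10 TeV or above, as suggested by the 125 GeV Higgs mass for tan β = 5–10 [18]. We treat μ as an input, which is possible if the Higgs soft masses are free.

A universal scalar mass $m_0$ may also suffice. The approximate relation quoted in [1] for tan β = 10 is

$$\mu^2\simeq-0.1\,m_0^2+2.1\,(M_3^G)^2-0.22\,(M_2^G)^2-0.19\,M_3^GM_2^G. \tag{3}$$

In the 1+200 model with $|M_2|=2.1$ TeV it gives $|\mu|=2.7$ TeV for $m_0\simeq12$ TeV. This is only indicative, since the coefficients change with the SUSY scale.

## 3. The Degenerate Bino-Wino Pair and its Couplings

Let $(N_1,N_2,N_3,N_4)$ be a real unit eigenvector of the neutralino mass matrix in the basis $(\tilde B,\tilde W,\tilde H_d,\tilde H_u)$, with signed eigenvalue λ. Write $s=\sin\theta_W$ and $c=\cos\theta_W$, and define

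$$z=cN_2-sN_1,\qquad h_\pm=\frac{N_3\mp N_4}{\sqrt2},\qquad a_\pm=\frac{\cos\beta\pm\sin\beta}{\sqrt2}.$$

The two higgsino rows of the eigenvalue equation give

$$h_\pm=\frac{m_Za_\pm z}{\lambda\mp\mu}. \tag{4}$$

The two gaugino rows then become

$$(\lambda-M_1)N_1=-s\,\Pi z,\qquad(\lambda-M_2)N_2=c\,\Pi z,\qquad \Pi(\lambda)=m_Z^2\,\frac{\lambda+\mu\sin2\beta}{\lambda^2-\mu^2}. \tag{5}$$

Inserting (5) in the definition of $z$ gives the eigenvalue condition

$$\Pi(\lambda)\left[\frac{s^2}{\lambda-M_1}+\frac{c^2}{\lambda-M_2}\right]=1. \tag{6}$$

We require eigenvalues $+m$ for the bino-like state $\chi_1$ and $-m$ for the wino-like state $\chi_2$, with $0<m<|\mu|$. Set $\kappa_1=\Pi(m)/(m-M_2)$ and $\kappa_2=-\Pi(-m)/(m+M_1)$. The two conditions (6) then read

$$M_1=m-\frac{s^2\,\Pi(m)}{1-c^2\kappa_1},\qquad M_2=-m-\frac{c^2\,\Pi(-m)}{1-s^2\kappa_2}. \tag{7}$$

These equations have a solution whenever $|\Pi(\pm m)|\le m/10$. On the square $|M_1-m|,\,|M_2+m|\le m/5$ one has $|\kappa_i|\le1/18$, so the right-hand sides map the square into itself. Their derivatives are at most $s^2c^2/17^2$ in magnitude, so the map is a contraction and has a unique fixed point.

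The higgsino block has eigenvalues $\pm\mu$. By Cauchy interlacing the largest eigenvalue of the full matrix is at least $|\mu|$ and the smallest is at most $-|\mu|$. Hence $\chi_1$ and $\chi_2$ are the two lightest neutralinos.

From (4) we have $h_+^2+h_-^2=-\Pi'(\lambda)z^2$. Normalizing the two eigenvectors therefore gives

$$\frac1{z_1^2}=\frac{(1-c^2\kappa_1)^2}{s^2}+c^2\kappa_1^2-\Pi'(m),\qquad \frac1{z_2^2}=\frac{(1-s^2\kappa_2)^2}{c^2}+s^2\kappa_2^2-\Pi'(-m). \tag{8}$$

We work in the regime $|\mu|-m\gg m_Z$, where $|z_1|\simeq s$ and $|z_2|\simeq c$.

The Z couplings are proportional to $O_{ij}=N_{i3}N_{j3}-N_{i4}N_{j4}=h_{i+}h_{j-}+h_{i-}h_{j+}$. The rotation $\chi_2\to i\gamma_5\chi_2$, which makes the second mass positive, turns the off-diagonal axial current into a vector current,

$$\mathcal L\supset\epsilon\,\frac{g}{2c}\,Z_\mu\,i\bar\chi_1\gamma^\mu\chi_2,\qquad \epsilon=|O_{12}|. \tag{9}$$

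A pure higgsino has ε = 1. Using (4) and $a_+a_-=\frac12\cos2\beta$, we find

$$\epsilon=|z_1z_2\cos2\beta|\,\frac{m_Z^2(\mu^2+m^2)}{(\mu^2-m^2)^2},\qquad O_{11}=\frac{z_1^2m_Z^2\cos2\beta}{m^2-\mu^2}. \tag{10}$$

The light Higgs coupling of $\chi_1$ is $c_h=\partial m/\partial v$, with $v=246$ GeV [19]. The Hellmann-Feynman theorem gives

$$c_h=\frac{2}{v}\,z_1^2\,\Pi(m). \tag{11}$$

The mechanism rests on the double pole of ε in $|\mu|-m$. It arises because the bino and the wino each mix with the higgsino of their own sign, and the Z connects these two higgsinos. The elastic couplings have only a single pole. Dividing the square of (11) by (10) removes the poles and gives the exact sum rule

$$c_h^2=\frac{4m_Z^2}{v^2}\left|\frac{z_1^3}{z_2}\right|\epsilon\,R,\qquad R=\frac{(m+\mu\sin2\beta)^2}{(\mu^2+m^2)\,|\cos2\beta|}. \tag{12}$$

A splitting $\delta=m_{\chi_2}-m_{\chi_1}>0$ is obtained by lowering $M_2$ by about δ. This changes the couplings at relative order $\delta/(|\mu|-m)<10^{-6}$.

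Loops shift the position of the crossing but do not remove it. The two states have opposite CP parities, so CP-conserving corrections cannot mix them. It is the pole masses that must be tuned, to $\delta/m\sim10^{-7}$.

The assumption of real soft terms matters here. A phase φ in μ gives an imaginary part to the bino-wino mixing term. This produces a minimum splitting $2sc\,m_Z^2|\mu\sin2\beta\sin\phi|/(\mu^2-m^2)$, which is about $3|\phi|$ GeV for our parameters. Phases must therefore be below about $10^{-4}$.

The light chargino lies above the pair. Expanding the chargino and neutralino eigenvalues to order $m_W^4$ gives the tree-level splitting

$$m_{\chi^\pm}-m_{\chi_2}\simeq\frac{m_W^4\left[m^2\cos^22\beta-(s/c)^2(m-\mu\sin2\beta)^2\right]}{2m(\mu^2-m^2)^2}. \tag{13}$$

This is below 3 MeV at all our benchmark points, while gauge loops add about 165 MeV [20].

## 4. Relic Density of the Bino-Wino DM

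Z exchange converts binos into winos at a rate of order $\epsilon^2G_F^2T^5$ for $T<m_Z$. This exceeds the expansion rate down to $T\sim\epsilon^{-2/3}$ MeV, or about 30 MeV for our values of ε. The two species thus remain in chemical equilibrium throughout freeze-out.

Six of the eight degrees of freedom are winos, and these dominate the annihilation. The coannihilation formula [21] gives $\sigma_{\rm eff}=(6/8)^2\sigma_{\rm eff}^{\tilde W}$, including the Sommerfeld factors. The freeze-out parameter $m/T_f\simeq25$ shifts only by $\ln(3/4)$. Hence

$$\Omega(m)\simeq\tfrac{16}{9}\,\Omega_{\tilde W}(m), \tag{14}$$

where $\Omega_{\tilde W}$ is the relic density of a pure wino.

We estimate the corrections to (14) at the ten per cent level. The higgsino population is suppressed by $e^{-25(|\mu|-m)/m}\lesssim0.02$. Higgsino exchange affects the Higgs doublet final states, which carry only 1/37 of the tree-level wino rate. Sfermions of mass $\tilde m$ enter at relative order $m^2/\tilde m^2$.

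A pure wino has $\Omega h^2=0.12$ at 2.84 TeV with the Sommerfeld effect, and at about 2.2 TeV without it [22]. In the SU(2) symmetric limit $\Omega_{\tilde W}\propto m^2$ up to logarithms, so (14) gives

$$m\simeq\tfrac34\times2.84\ {\rm TeV}\simeq2.1\ {\rm TeV}. \tag{15}$$

The Sommerfeld resonance near 2.4 TeV can displace this value. We therefore rely only on a bracket. At 1.6 TeV, (14) gives $\Omega h^2\simeq0.11$ without the Sommerfeld effect, which lowers it further. At 2.9 TeV it gives $\Omega h^2>0.2$. By continuity the observed density is reached for

$$1.6\ {\rm TeV}<m<2.9\ {\rm TeV}. \tag{16}$$

Numerical studies of nearly degenerate binos and winos, made under different assumptions, find masses inside this interval [23]. We shall check the constraints across all of it.

The excited state does not survive. The current (9) gives a Fermi-type decay into three neutrino flavours,

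$$\Gamma(\chi_2\to\chi_1\nu\bar\nu)=\frac{\epsilon^2G_F^2\delta^5}{20\pi^3}. \tag{17}$$

For δ = 250 keV and $\epsilon\ge4.8\times10^{-3}$ the lifetime is below $1.4\times10^{11}$ s, well before recombination. The radiative decay only shortens it. The energy released is $10^{-7}$ of the DM mass, in quanta too soft to break up light nuclei. The halo today consists of $\chi_1$ alone.

## 5. Direct Detection in the 1+24 and 1+200 Models

Let $\mu_n$ be the DM-nucleon reduced mass. The inelastic cross-section on a neutron and the elastic spin-independent cross-section are

$$\sigma_n=\epsilon^2\,\frac{G_F^2\mu_n^2}{2\pi}=7.4\times10^{-39}\,\epsilon^2\ {\rm cm^2},\qquad \sigma_{SI}=\frac{\mu_n^2m_N^2f_N^2}{\pi v^2m_h^4}\,c_h^2=5.8\times10^{-43}\,c_h^2\ {\rm cm^2}, \tag{18}$$

where we use $f_N=0.30$ and $s^2=0.231$. The sum rule (12) becomes

$$\sigma_{SI}\simeq4.0\times10^{-44}\,\epsilon R\ {\rm cm^2}. \tag{19}$$

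For TeV masses we approximate the LZ limit [3] by $\sigma_{SI}<3\times10^{-47}(m/{\rm TeV})$ cm². Negative μ reduces $R$ and is therefore favoured.

For an exposure $\mathcal E$, counted in nuclei times seconds, the number of inelastic events is

$$N=\mathcal E\,\frac{\rho}{m}\,\frac{\sigma_nQ_A^2m_A}{2\mu_n^2}\,I,\qquad I=\int dE\,F^2(E)\,\eta(v_{\min}),\qquad v_{\min}=\frac{m_AE/\mu_A+\delta}{\sqrt{2m_AE}}. \tag{20}$$

Here $\mu_A$ is the DM-nucleus reduced mass and $Q_A=A-Z-(1-4s^2)Z$. For xenon we take $A=131.3$, $m_A=122.3$ GeV and $Q_A=73.2$. We use the Helm form factor with radius 5.84 fm and skin thickness 0.9 fm [24].

We adopt the standard halo [24], with ρ = 0.3 GeV/cm³, $v_0=238$ km/s and $v_{\rm esc}=544$ km/s. The laboratory speed is fixed at $v_\odot=250$ km/s. For the speeds needed here the mean inverse speed is

$$\eta=\frac{{\rm erf}\,\xi_e-{\rm erf}\,\xi-\frac2{\sqrt\pi}(\xi_e-\xi)e^{-\xi_e^2}}{2\mathcal Nv_\odot},\qquad \xi=\frac{v_{\min}-v_\odot}{v_0},\quad \xi_e=\frac{v_{\rm esc}}{v_0}. \tag{21}$$

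The normalization is $\mathcal N=0.985$, and η vanishes for $\xi>\xi_e$. Assuming a flat acceptance of 0.9 up to 270 keV, we get

$$N=0.59\left(\frac{2.1\ {\rm TeV}}{m}\right)\left(\frac{\sigma_n}{10^{-42}\,{\rm cm^2}}\right)\left(\frac{I}{\rm keV}\right). \tag{22}$$

| $E$ (keV) | 60 | 80 | 100 | 120 | 140 | 160 | 180 | 200 | 220 | 240 | 260 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $v_{\min}$ (km/s) | 776 | 717 | 682 | 660 | 645 | 635 | 629 | 626 | 624 | 624 | 624 |
| η | 0.06 | 1.4 | 3.8 | 6.3 | 8.5 | 10.2 | 11.4 | 12.2 | 12.6 | 12.7 | 12.6 |
| $10^3F^2$ | 24.6 | 2.33 | 0.21 | 2.12 | 3.33 | 3.26 | 2.46 | 1.52 | 0.75 | 0.27 | 0.05 |

Table 2. The integrand of $I$ for $m=2.1$ TeV and δ = 250 keV, with the speed of light set to one in η.

Summing table 2 gives $I=2.8$ keV. The same sum gives 0.47 keV at δ = 300 keV and 0.17 keV at δ = 320 keV. As a check, consider the isoscalar benchmark fitted to the event in [10], with $m=1$ TeV, δ = 297 keV and $\sigma=6.5\times10^{-43}$ cm². Our method gives 0.8 events for it. A factor of two in the rate, from halo or nuclear inputs, corresponds to a shift of about 20 keV in δ.

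| | P1 | P2 | P3 | P4 |
|---|---|---|---|---|
| $m$ (GeV) | 1600 | 2100 | 2900 | 2100 |
| tan β | 5 | 5 | 5 | 10 |
| μ (GeV) | −2130 | −2600 | −3370 | −2700 |
| $M_1$ (GeV) | 1600.8 | 2100.9 | 2901.0 | 2101.0 |
| $M_2$ (GeV) | −1607.8 | −2108.4 | −2909.1 | −2105.8 |
| $10^3\epsilon$ | 5.8 | 6.5 | 7.3 | 4.8 |
| $\sigma_n$ ($10^{-43}$ cm²) | 2.5 | 3.1 | 3.9 | 1.7 |
| $I$ (keV) | 2.6 | 2.8 | 3.0 | 2.8 |
| $N$ | 0.50 | 0.51 | 0.51 | 0.28 |
| $\sigma_{SI}$ ($10^{-47}$ cm²) | 2.2 | 3.1 | 4.2 | 4.2 |
| LZ limit ($10^{-47}$ cm²) | 4.8 | 6.3 | 8.7 | 6.3 |
| $C/2$ from (27) ($10^{18}$ s⁻¹) | 8.9 | 6.4 | 4.2 | 3.5 |

Table 3. Benchmark points with δ = 250 keV. The tree-level values of $M_{1,2}$ are rounded.

The points P1 to P3 of table 3 lie on a curve $\mu(m)$ with $N\simeq0.5$, which spans the interval (16). The relic density therefore takes its observed value somewhere on this curve. Along it $\sigma_{SI}$ stays near half the LZ limit. The spin-dependent cross-section, $3\times10^{-38}\,O_{11}^2$ cm², is below $3\times10^{-44}$ cm² and far under its limit. A loop-induced transition dipole, of order $egg'/(16\pi^2|\mu|)$, changes $N$ negligibly.

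The spectrum of table 2 has a mean of 165 keV and a width of 35 keV. Including its measurement error, the observed recoil lies about 1.8 standard deviations above this mean. The fit is acceptable, though poorer than for larger splittings. The next form factor lobe, from 280 to 560 keV, contributes only 0.2 keV to the integral. This means about 0.04 events at P2, consistent with the empty sideband.

We now derive two predictions for tan β ≥ 5, where $\sin2\beta\le0.385$. They hold for either sign of μ. Put $r=|\mu|/m$ and $t=r^2-1$. At $m=2.1$ TeV, (10) and (11) give

$$\epsilon\lesssim7.95\times10^{-4}\,\frac{t+2}{t^2},\qquad |c_h|\gtrsim7.4\times10^{-3}\,\frac{1-0.385\,r}{t}. \tag{23}$$

If the event is a signal, then $N>0.105$ at 90% CL.

First, for δ ≥ 250 keV one has $I\le2.8$ keV, so (22) requires $\epsilon>2.9\times10^{-3}$. The first inequality in (23) then gives $t<0.89$ and $r<1.38$. The second gives $|c_h|\gtrsim3.9\times10^{-3}$, that is

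$$\sigma_{SI}\gtrsim9\times10^{-48}\ {\rm cm^2}. \tag{24}$$

A sevenfold improvement of the elastic limit would thus test the whole of this region.

Second, the present limit means $|c_h|<0.0104$. By (23) this forces $t>0.39$ and $\epsilon<0.0125$. Then $N>0.105$ requires $I>0.15$ keV, so that

$$\delta\lesssim320\ {\rm keV}. \tag{25}$$

The higgsino needs δ ≈ 370–380 keV [10], so further events could distinguish the two cases. Neither prediction applies at low tan β, where $R$ can vanish at the blind spot $m+\mu\sin2\beta=0$ [19].

## 6. Solar Capture and Indirect Detection

The annihilation rate in the Sun cannot exceed half the capture rate $C$. We estimate $C$ conservatively with the method of [25], so that no assumption about thermalization is needed.

A particle with asymptotic speed $u$ and local speed $w$ scatters with $d\sigma/dE=\sigma_nQ_A^2m_AF^2/(2\mu_n^2w^2)$. The factor $w^{-2}$ cancels against the flux and gravitational focusing. The particle is captured if $mu^2/2<E+\delta$.

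Let $f(u)$ be the halo speed distribution and $b=v_\odot/v_0$. Since $\sinh x\le xe^{x^2/6}$ and $b^2<3/2$, one has

$$\frac{f(u)}{u}\le\frac{4u\,e^{-b^2}}{\sqrt\pi\,\mathcal Nv_0^3}.$$

Integrating over $u$ up to the capture limit, and then over the Sun, gives

$$C\lesssim\frac{2e^{-b^2}\rho M_\odot\sigma_n}{\sqrt\pi\,\mathcal Nv_0^3\mu_n^2m^2}\sum_AX_AQ_A^2J_A,\qquad J_A=\int dE\,(E+\delta)F_A^2(E)P_A(E). \tag{26}$$

Here $X_A$ is the mass fraction of element $A$. The function $P_A(E)$ is the fraction of the solar mass in which a recoil $E$ is kinematically allowed.

We use the standard approximations of [25]. The squared escape speed falls linearly with enclosed mass, from $v_c^2=(1354\ {\rm km/s})^2$ to $v_s^2=(795\ {\rm km/s})^2$. The form factor is $F_A^2=e^{-E/E_A}$, with $E_A=3/(2m_AR_A^2)$ and $R_A=[0.91(m_A/{\rm GeV})^{1/3}+0.3]$ fm.

Neglecting $u^2/v_c^2$ and $m_A/m$, the function $P_A$ vanishes below the smaller root $E_-$ of $(E+\delta)^2=2m_Av_c^2E$. It never exceeds $\bar P_A=(v_c^2-2\delta/m_A)/(v_c^2-v_s^2)$. Therefore

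$$J_A\le\bar P_A\,E_A\,(E_A+E_-+\delta)\,e^{-E_-/E_A}.$$

| Element | $10^4X_A$ | $Q_A$ | $E_A$ (keV) | $E_-$ (keV) | $\bar P_A$ | Bound on $X_AQ_A^2J_A$ ($10^3$ keV²) |
|---|---|---|---|---|---|---|
| Fe | 14.4 | 28.0 | 82 | 39 | 0.81 | 17.2 |
| Ni | 0.78 | 28.6 | 76 | 37 | 0.84 | 0.9 |
| Ca | 0.71 | 18.5 | 141 | 66 | 0.52 | 0.5 |
| S | 3.4 | 14.8 | 201 | 102 | 0.27 | 1.4 |
| Si | 7.4 | 12.9 | 249 | 151 | 0.09 | 1.0 |

Table 4. Solar capture at δ = 250 keV, using the central mass fractions of [10].

Lighter nuclei are below threshold, and the omitted heavier ones add a few per cent. Summing table 4 gives

$$C\lesssim4.1\times10^{19}\ {\rm s^{-1}}\left(\frac{\sigma_n}{10^{-42}\,{\rm cm^2}}\right)\left(\frac{2.1\ {\rm TeV}}{m}\right)^2. \tag{27}$$

Elastic scattering adds less than $10^{17}$ s⁻¹. For the benchmark and halo of [10] our method gives $4.0\times10^{20}$ s⁻¹, against their numerical result of $1.5\times10^{20}$ s⁻¹. So it errs on the safe side.

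The IceCube limit on annihilation into $W^+W^-$ is $1.5\times10^{19}$ s⁻¹ near 1 TeV [9,10]. We assume the same value over the interval (16), because solar absorption of TeV neutrinos makes the limit vary slowly with mass. All points of table 3 lie below it, even with our overestimate of $C$ and with full equilibrium.

Annihilation in the halo is also suppressed. CP conservation forbids the S-wave annihilation of a bino pair into a pair of light Higgs doublets. The remaining two-body S-wave amplitudes are suppressed by mixing or helicity. Conversion into a wino pair enters the rate at order $\epsilon^4\sim10^{-9}$. The gamma-ray limits on wino DM therefore do not apply, although winos set the relic density.

The 1+24 and 1+200 models thus contain thermal DM that accommodates the LZ event within the elastic, sideband and solar limits, at the accuracy stated above. A full Boltzmann calculation would fix the mass within (16). A two-loop spectrum calculation would decide whether a universal scalar mass is enough.

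## References

[1] D. P. Roy, *SUSY Dark Matter in Nonuniversal Gaugino Mass Models*, PASCOS 2012.

[2] S. F. King, J. P. Roberts and D. P. Roy, JHEP 0710 (2007) 106; U. Chattopadhyay, D. Das and D. P. Roy, Phys. Rev. D 79 (2009) 095013.

[3] LZ Collaboration, Phys. Rev. Lett. 135 (2025) 011802.

[4] M. A. Ajaib and F. Nasir, arXiv:2609.19675.

[5] LZ Collaboration, search in an extended nuclear recoil window (2026); numbers as quoted in [10].

[6] D. Tucker-Smith and N. Weiner, hep-ph/0101138.

[7] K. Freese and D. P. Theodosopoulos, arXiv:2609.01583; M. Di Mauro, arXiv:2609.02608.

[8] X. Du and F. Wang, arXiv:2609.04163.

[9] M. Pospelov and H. Ramani (2026), as quoted in [10]; T. T. Q. Nguyen, T. Linden and D. Hooper, arXiv:2609.11833.

[10] M. Di Mauro and H. Shaikh, arXiv:2609.06760.

[11] N. L. Rodd, B. R. Safdi, T. R. Slatyer and W. L. Xu, arXiv:2609.04175.

[12] K. Langhoff, arXiv:2609.09385; L. Wu, Y. Zhang and B. Zhu, arXiv:2609.01590; P. W. Graham, J. P. Luengas, H. Ramani and S. S. Y. Wong, arXiv:2610.21041.

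[13] S. Roy, P. Schwaller and C. E. M. Wagner, arXiv:2609.40234.

[14] S. J. Lee and T. Youn, arXiv:2609.09138.

[15] S. J. Lee and T. Youn, arXiv:2610.13930.

[16] H. Baer et al., JHEP 0512 (2005) 011.

[17] J. Ellis, K. Enqvist, D. V. Nanopoulos and K. Tamvakis, Phys. Lett. B 155 (1985) 381.

[18] E. Bagnaschi, G. F. Giudice, P. Slavich and A. Strumia, JHEP 1409 (2014) 092.

[19] C. Cheung, L. J. Hall, D. Pinner and J. T. Ruderman, JHEP 1302 (2013) 100.

[20] T. Gherghetta, G. F. Giudice and J. D. Wells, Nucl. Phys. B 559 (1999) 27; M. Ibe, S. Matsumoto and R. Sato, Phys. Lett. B 721 (2013) 252.

[21] K. Griest and D. Seckel, Phys. Rev. D 43 (1991) 3191.

[22] J. Hisano et al., hep-ph/0610249; M. Beneke, R. Szafron and K. Urban, arXiv:2009.00640; D. Buttazzo, M. Duch, P. P. Giardino and A. Strumia, arXiv:2606.18335.

[23] K. Harigaya, K. Kaneta and S. Matsumoto, arXiv:1403.0715; M. Beneke et al., arXiv:1601.04718.

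[24] J. D. Lewin and P. F. Smith, Astropart. Phys. 6 (1996) 87; D. Baxter et al., Eur. Phys. J. C 81 (2021) 907.

[25] A. Gould, Astrophys. J. 321 (1987) 571 and 388 (1992) 338; S. Nussinov, L.-T. Wang and I. Yavin, JCAP 0908 (2009) 037.
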